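\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sharp weighted inequalities for oscillatory integrals]{Sharp weighted inequalities for oscillatory integral operators of finite type on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted inequalities, oscillatory integrals, maximal functions}

\begin{abstract}
We prove weighted $L^p$ inequalities, with arbitrary weights, for oscillatory integral operators on the line with phase $S(x,y)$. The phase may be polynomial, real-analytic, or smooth and of finite type, and need not be a function of $x-y$. The controlling maximal function is built from the rectangles on which the kernel does not oscillate. For $p>2$ it suffices on its own, for every measure. For $p=2$ it has to be composed with two factors of the Hardy--Littlewood maximal operator $M$, and for $1<p<2$ no number of factors is enough. In particular, the operator $M^2\M_{\ell,\lambda}M^4$ in a theorem of Bennett and Harrison may be replaced by $\M_{\ell,\lambda}M^2$, and for $\ell\geq3$ no further factor can be removed.
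\end{abstract}
\maketitle

\section{Introduction}

One way to describe how an operator $T$ moves mass is to find a geometric maximal operator $\M$ such that
\begin{equation}\label{general}
\int|Tf|^pw\leq C\int|f|^p\M w
\end{equation}
for all weights $w$. For the classical operators the answer is known very precisely. Write $M^k$ for the $k$th iterate of the Hardy--Littlewood maximal operator. By work of Wilson \cite{W} and P\'erez \cite{P1}, one may take $\M=M^{[p]+1}$ for a Calder\'on--Zygmund operator. For a fractional integral, P\'erez \cite{P2} showed that one may take a fractional maximal operator composed with $M^{[p]}$.

Stein \cite{S} asked for inequalities of this kind for oscillatory operators. Here there are real obstructions: Cairo \cite{Ca} has disproved the conjectured inequality for Fourier extension operators. On the line, Bennett and Harrison \cite{BH} developed the method of Bennett, Carbery, Soria and Vargas \cite{BCSV} to treat convolution $T_\lambda$ with a kernel $e^{i\lambda\phi}\psi$, where $\phi$ has type $\ell$. They proved that
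\begin{equation}\label{BH}
\int_\R|T_\lambda f|^2w\leq C\int_\R|f|^2M^2\M_{\ell,\lambda}M^4w,
\end{equation}
where $\M_{\ell,\lambda}$ is a fractional maximal operator associated with an approach region. They also suggested that some of the six factors of $M$ should be removable. The theory has since been extended to Fourier multipliers by Bennett \cite{B} and Beltran--Bennett \cite{BB}, and to pseudodifferential operators by Beltran \cite{Bel}. These are again $L^2$ inequalities with several factors of $M$ on each side, and the form $M^2\M M^4$ persists in \cite{BB}. See also Vergara \cite{V} for more general oscillation scales.

The unweighted theory reaches much further, to degenerate phases $S(x,y)$ with no translation invariance. We refer to Phong--Stein \cite{PS}, Rychkov \cite{R} and Greenblatt \cite{G} for $L^2$, and to Phong--Stein--Sturm \cite{PSS}, Xiao \cite{X} and Shi \cite{Sh} for $L^p$.

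Our purpose is to prove \eqref{general} for such phases, for all $2\leq p<\infty$, with the least possible number of factors of $M$. Unlike the classical examples, this number is zero as soon as $p>2$.

\section{Statement of results}\label{statement}

Let $Q=X\times Y$ be a compact rectangle and $S\in C^\infty(Q)$ a real phase. Put $H=\partial_x\partial_yS$ and
$$Tf(x)=\int_Ye^{iS(x,y)}f(y)\,dy,\qquad x\in X.$$
We say that a real function $G\in C^\infty(Q)$ has \emph{finite type} if at each point of $Q$ there are $i,k\geq0$ with $\partial_x^iG\neq0$ and $\partial_y^kG\neq0$. Our hypothesis is that
\begin{equation}\label{hyp}
H=\Pi\, G,
\end{equation}
where $G$ has finite type and $\Pi$ is a real polynomial of degree at most $d$.

For intervals $I\subseteq X$ and $J\subseteq Y$, where $I$ may be a single point, let
$$N(I,J)=\int_I\int_J|H(x,y)|\,dy\,dx.$$
Call $I\times J$ \emph{flat} if $N(I,J)\leq1$. For a measure $\mu$ on $X$ define
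$$\K_p\mu(y)=\sup\bigl\{|J|^{p-1}\mu(I):\ I\times J\text{ flat},\ y\in J\bigr\}.$$
We identify a weight $w$ with the measure $w\,dx$. For a Young function $A$ let $\|w\|_{A,I}=\inf\{s>0:\int_IA(w/s)\leq|I|\}$ and
$$\K^Aw(y)=\sup\bigl\{|I||J|\,\|w\|_{A,I}:\ I\times J\text{ flat},\ |I|>0,\ y\in J\bigr\}.$$

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $f\in L^1(Y)$.
\begin{itemize}
\item[(i)] If $2<p<\infty$, then for every finite Borel measure $\mu$ on $X$,
\begin{equation}\label{mainp}
\int_X|Tf|^p\,d\mu\leq C\int_Y|f|^p\,\K_p\mu.
\end{equation}
\item[(ii)] If $\int^\infty dt/A(t)<\infty$, then for every weight $w$ on $X$,
\begin{equation}\label{mainA}
\int_X|Tf|^2w\leq C\int_Y|f|^2\,\K^Aw.
\end{equation}
In particular,
\begin{equation}\label{main2}
\int_X|Tf|^2w\leq C\int_Y|f|^2\,\K_2M^2w.
\end{equation}
\end{itemize}
The constants depend only on $G$, $d$, and $p$ or $A$. If $G=1$ they are independent of $Q$.
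\end{theorem}

The coefficients of $\Pi$ do not affect the constants. Thus the theorem holds uniformly for the phases $\lambda S$, $\lambda\in\R$, and uniformly over all polynomial phases of a given degree. It also covers every phase that is real-analytic near $Q$. Indeed, a nonzero analytic $H$ vanishes identically on only finitely many horizontal and vertical lines meeting $Q$, and dividing out these factors leaves a function of finite type. A smooth amplitude may be inserted in $T$ by Fourier expansion.

We now specialise to the setting of \cite{BH}, with the base point translated to the origin. Let $\ell\geq2$, and let $\phi$ be smooth and real with $\phi^{(k)}(0)=0$ for $2\leq k<\ell$. Suppose that $|\phi^{(\ell)}|$ is bounded below on an open interval $U$ with $0\in U\subseteq(-1,1)$, and let $\psi\in C_c^\infty(U)$. For $\lambda>1$ put $T_\lambda f=(e^{i\lambda\phi}\psi)*f$ and
$$\M^{(p)}_{\ell,\lambda}\mu(y)=\sup_{(z,r)\in\Gamma_{\ell,\lambda}(y)}(\lambda r)^{-\frac{p-1}{\ell-1}}\mu([z-r,z+r]),$$
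where
$$\Gamma_{\ell,\lambda}(y)=\bigl\{(z,r):\ \lambda^{-1}<r\leq\lambda^{-1/\ell},\ |z-y|\leq(\lambda r)^{-\frac1{\ell-1}}\bigr\}.$$
The operator $\M_{\ell,\lambda}$ in \eqref{BH} is $\M^{(2)}_{\ell,\lambda}$.

\begin{corollary}\label{conv}
Uniformly in $\lambda>1$, for all weights $w$ and locally finite Borel measures $\mu$,
\begin{align*}
\int_\R|T_\lambda f|^2w&\leq C\int_\R|f|^2\,\M_{\ell,\lambda}M^2w,\\
\int_\R|T_\lambda f|^p\,d\mu&\leq C_p\int_\R|f|^p\,\M^{(p)}_{\ell,\lambda}\mu\qquad(2<p<\infty).
\end{align*}
\end{corollary}

Neither the power $M^2$ nor the range $p\geq2$ can be improved.

\begin{theorem}\label{sharp}
{\rm(i)} Let $\ell\geq3$ and $\psi(0)\neq0$. No constant $C$ satisfies
\begin{equation}\label{false}
\int_\R|T_\lambda f|^2w\leq C\,\|\M_{\ell,\lambda}Mw\|_\infty\|f\|_2^2
\end{equation}
for all $f$, $w$ and $\lambda>1$.

{\rm(ii)} Let $1<p<2$, $k\geq0$, and $S(x,y)=\lambda xy$ on $[0,1]^2$. No constant $C$ satisfies $\int|Tf|^pw\leq C\|\K_pM^kw\|_\infty\|f\|_p^p$ for all $f$, $w$ and $\lambda>1$.
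\end{theorem}

Consequently, when $\ell\geq3$ and $\psi(0)\ne0$, inequality \eqref{BH} holds with $M^j\M_{\ell,\lambda}M^k$ if and only if $k\geq2$, whatever the value of $j\geq0$.

The maximal operator itself is also optimal, in two senses. The first is pointwise, and the second is the one proposed in \cite{BH}.

\begin{propn}\label{optimal}
{\rm(i)} If $\int|Tf|^pd\mu\leq\int|f|^pu$ for all $f$, then $\K_p\mu\leq2^pMu$.

{\rm(ii)} Under \eqref{hyp}, for $2\leq q,r<\infty$ the quantity $\|T\|_{L^r\to L^q}^2$ is comparable to the norm of $\K_2:L^{(q/2)'}\to L^{(r/2)'}$.
\end{propn}

Thus for $p>2$ and $u$ in the Muckenhoupt class $A_1$, the $p$th power of the norm of $T:L^p(u)\to L^p(\mu)$ is comparable to $\|\K_p\mu/u\|_\infty$, for every measure $\mu$. By Theorem \ref{sharp} this characterisation is false at $p=2$, where we obtain only the sufficient conditions of Theorem \ref{main}(ii).

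\subsection*{Outline of the proof of Theorem \ref{main}}
The frequency decompositions of \cite{BH} are not available without a convolution structure, so we decompose the kernel. We first cut $Q$ into regions lying between two monotone graphs, on which $H$ has one sign. Such regions were used by Carbery--Christ--Wright \cite{CCW} and Phong--Stein--Sturm \cite{PSS}; see also \cite[Section 2]{Sh}. To obtain them for smooth phases, we multiply $G$ by a generic exponential and apply the argument of Thom's lemma in both variables.

A Whitney decomposition then produces a family of flat rectangles. The main estimate is a Bessel inequality for the associated wave packets, over all scales at once. It is local, so it holds with an arbitrary weight. For $p>2$ the scales can then be summed in absolute value. For $p=2$ we must also use cancellation in $x$, through two embedding theorems of Nazarov, Reznikov, Treil and Volberg \cite{NRTV}.

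Section \ref{phase} treats the phase and Section \ref{bessel} the Bessel inequality. Theorem \ref{main} is proved in Sections \ref{pbig} and \ref{ptwo}, and the remaining statements in Sections \ref{consequences} and \ref{examples}.

\section{Properties of the phase}\label{phase}

\subsubsection*{Notation} In Sections \ref{phase}--\ref{ptwo}, the constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ have the dependence allowed in Theorem \ref{main}. Functions and weights are extended by zero outside their domains.

\medskip
If $\Pi=0$ then $Q$ is flat, and the theorem follows from H\"older's inequality. So assume $\Pi\neq0$.

Fix a point of $Q$, and choose $n\geq1$ at least as large as the two orders in the definition of finite type there. If $\max(i,k)=n$, the value of $\partial_x^i\partial_y^k(e^{sx+ty}G)$ at this point is $e^{sx+ty}$ times a nonzero polynomial in $(s,t)$. For generic $(s,t)$ all these derivatives are therefore nonzero near the point.

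It suffices to prove the theorem on each rectangle of a finite partition of $Q$ depending on $G$. The inequalities are also invariant under affine changes of $x$ and of $y$. By compactness we may thus assume that $Q=[0,1]^2$, and that $G_1=e^{sx+ty}G$ satisfies
\begin{equation}\label{top}
\partial_x^i\partial_y^kG_1\neq0\ \text{ on }Q\quad\text{whenever }\max(i,k)=n.
\end{equation}

Write $h(I,J)=\sup_{I\times J}|H|$, allowing either interval to be a point. The following polynomial-type estimates are of the kind used in \cite{PS}.

\begin{lemma}\label{markov}
Let $I\times J\subseteq Q$.
\begin{itemize}
\item[(a)] $|I|^i|J|^k\sup_{I\times J}|\partial_x^i\partial_y^kH|\lesssim h(I,J)$ for $0\leq i,k\leq2$.
\item[(b)] If $I'\times J'\subseteq I\times J$ has $|I'|\gtrsim|I|$ and $|J'|\gtrsim|J|$, then $h(I',J')\sim h(I,J)$.
\item[(c)] $N(I,J)\sim|I||J|h(I,J)$, and $\int_J|H(x,y)|\,dy\sim|J|h(\{x\},J)$ for each $x$.
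\end{itemize}
Statements {\rm(a)} and {\rm(b)} also hold with $\Pi$ or $G_1$ in place of $H$.
\end{lemma}

\begin{proof}
Suppose that a function satisfies (a) on all rectangles, with constant $K$. By the mean value theorem, shortening one side of a rectangle by the proportion $1/(2K)$ at most halves the supremum of its modulus. Iterating gives (b). Also, its modulus is at least half the supremum on a subrectangle with sides $|I|/(4K)$ and $|J|/(4K)$. This gives (c).

These two facts show that $\sup|F_1|\sup|F_2|\lesssim\sup|F_1F_2|$ on every rectangle, whenever $F_1$ and $F_2$ satisfy (a). By Leibniz's rule, (a) is preserved by products. It holds for $\Pi$ by scaling and the equivalence of norms in finite dimensions, and it is clear for $e^{-sx-ty}$.

For $G_1$, taking $n$th differences and using \eqref{top} gives $\sup_{I\times J}|G_1|\gtrsim(|I|+|J|)^n$. Expand $G_1$ to degree $n+4$ about a point of $I\times J$. The remainder $E$ satisfies $|I|^i|J|^k|\partial_x^i\partial_y^kE|\lesssim(|I|+|J|)^n$ for $i,k\leq2$. So (a) for $G_1$ follows from (a) for its Taylor polynomial.
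\end{proof}

By (c), for $I'\times J'\subseteq I\times J$ we have
\begin{equation}\label{shrink}
N(I',J')\lesssim\frac{|I'||J'|}{|I||J|}N(I,J).
\end{equation}
Also by (c), the supremum of $x\mapsto\int_J|H(x,y)|\,dy$ on any interval is comparable to its mean. This function is therefore an $A_\infty$ weight, uniformly in $J$. By the symmetry of the $A_\infty$ relation \cite{CF}, there is $\kappa>0$ such that
\begin{equation}\label{ainfty}
\frac{|E|}{|I|}\lesssim\Bigl(\frac{N(E,J)}{N(I,J)}\Bigr)^\kappa\qquad\text{for measurable }E\subseteq I.
\end{equation}

For $\Omega\subseteq Q$ write $\Omega_x=\{y:(x,y)\in\Omega\}$ and $\Omega^y=\{x:(x,y)\in\Omega\}$.

\begin{lemma}\label{thom}
There are $O(1)$ disjoint, relatively open sets $\Omega\subseteq Q$ with the following properties. For all but $O(1)$ values of $x$, the sections $\Omega_x$ cover $[0,1]$ up to a finite set. All sections $\Omega_x$ and $\Omega^y$ are intervals. On each $\Omega$ the function $H$ has constant sign, and
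\begin{equation}\label{harnack}
|H(x,y)|\sim h(\{x\},[y-r,y+r])\qquad\text{if }[y-r,y+r]\subseteq\Omega_x.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the functions $\partial_x^i\partial_y^kG_1$ with $0\leq i,k\leq n$, together with all the nonzero polynomials $\partial_x^i\partial_y^k\Pi$. Each $\Omega$ is defined by prescribing a strict sign for every member of $\mathcal F$.

By \eqref{top} and Rolle's theorem, each member has finitely many zeros on each vertical line. The only exceptions are the $O(1)$ lines on which one of the polynomials vanishes identically.

Every $F\in\mathcal F$ either has no zeros, or has both first derivatives in $\mathcal F\cup\{0\}$. Consider a horizontal or vertical segment with endpoints in $\Omega$. By downward induction on the order of the derivative, each $F$ is zero-free or monotone on the segment, and so keeps its sign there. Thus the segment lies in $\Omega$.

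Finally, $|\Pi(x,\cdot)|$ and $|G_1(x,\cdot)|$ are monotone on $\Omega_x$. The value of each at $y$ is its supremum over one half of $[y-r,y+r]$, so Lemma \ref{markov}(b) gives \eqref{harnack}.
\end{proof}

The exceptional values of $x$ are irrelevant to \eqref{mainA}. Their contribution to \eqref{mainp} is handled by H\"older's inequality, since $\{x\}\times[0,1]$ is flat. We may therefore restrict the kernel of $T$ to one set $\Omega$.

We restrict it once more. Cover a compact subset of $\{x:\Omega_x\neq\emptyset\}$ by the least possible number of sections $\Omega^{y_1},\Omega^{y_2},\dots$, numbered from left to right. No section $\Omega^y$ meets both $\Omega^{y_i}$ and $\Omega^{y_k}$ with $k\geq i+3$, since it could then replace those in between. Hence each $y$ belongs to at most three of the sets $Y_i=\bigcup_{x\in\Omega^{y_i}}\Omega_x$. On $\Omega^{y_i}$ the operator depends only on $f\one_{Y_i}$. By summation and monotone convergence, it is enough to prove uniform estimates for $x$ in a single section $\Omega^{y_*}$.

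For such $x$ let $a(x)<b(x)$ be the endpoints of $\Omega_x$. If $x_1<x<x_2$ lie in $\Omega^{y_*}$, then $\Omega_{x_1}\cap\Omega_{x_2}\subseteq\Omega_x$. So $a$ and $-b$ are quasiconvex, and each is first nonincreasing and then nondecreasing. After splitting $\Omega^{y_*}$ into at most three intervals, we are left with the operator
\begin{equation}\label{trapezoid}
f\longmapsto\int_{a(x)}^{b(x)}e^{iS(x,y)}f(y)\,dy,\qquad x\in X_0.
\end{equation}
Here $X_0$ is an interval on which $a$ and $b$ are monotone and $a\leq y_*\leq b$.

\section{A weighted Bessel inequality}\label{bessel}

\subsection{The decomposition}
Fix a smooth $\eta:\R\to[0,1]$ equal to $0$ on $(-\infty,4]$ and to $1$ on $[5,\infty)$. For $j\geq0$ put
$$\alpha_j(x,y)=\eta\bigl(2^jy-\lfloor2^ja(x)\rfloor\bigr),\qquad\beta_j(x,y)=\eta\bigl(\lceil2^jb(x)\rceil-2^jy\bigr).$$
On $X_0\times[0,1]$ we have $\alpha_0\beta_0=0$ and $\alpha_j\beta_j\to\one_{a(x)<y<b(x)}$. Let $\chi_0=0$ and
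$$\chi_j=\tfrac12(\alpha_j-\alpha_{j-1})(\beta_j+\beta_{j-1}),\qquad j\geq1.$$
Then $\alpha_j\beta_j-\alpha_{j-1}\beta_{j-1}$ is the sum of $\chi_j$ and the same expression with $\alpha$ and $\beta$ exchanged. The reflection $y\mapsto1-y$ exchanges these two terms. So in place of \eqref{trapezoid} it suffices to treat
$$T_0f(x)=\sum_j\int e^{iS(x,y)}\chi_j(x,y)f(y)\,dy.$$

For a dyadic interval $J=[y_J,y_J+2^{-j})\subseteq[0,1)$ define the intervals
$$B_J=\{x\in X_0:a(x)\in J\},\qquad J^*=[y_J,y_J+20|J|]\cap[0,1].$$
Both increase with $J$ under inclusion. If $x\in B_J$ and $y\in\supp\chi_j(x,\cdot)$, then
\begin{equation}\label{support}
4|J|\leq y-y_J\leq10|J|,\qquad a(x)+3|J|\leq y\leq b(x)-3|J|.
\end{equation}
In particular $\sum_j|\chi_j|\lesssim1$. Also $|\partial_y^k\chi_j|\lesssim|J|^{-k}$ for $k\leq2$.

Call $J$ \emph{active} if $N(B_J,J)>1$. There are finitely many active intervals, and their ancestors are active. The maximal inactive intervals are called \emph{terminal}; they partition $[0,1)$. For active $J$, divide $B_J$ into $\lceil N(B_J,J)\rceil$ consecutive intervals $I$, the \emph{cells} of $J$, with equal values of $N(I,J)$. Thus
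$$\tfrac12<N(I,J)\leq1.$$
By \eqref{shrink}, adjacent cells have comparable lengths.

A \emph{tile} is a pair $P=(I,J)$, where either $J$ is active and $I$ is one of its cells, or $J$ is terminal and $I=B_J\neq\emptyset$. An active tile is \emph{regular} if $\chi_j(x,\cdot)$ is the same function $\chi_P$ for all $x\in I$. All other tiles, including the terminal ones, are \emph{irregular}.

On $B_J$, the function $\chi_j(x,\cdot)$ depends on $x$ only through the positive integer $\min\{\lceil2^jb(x)\rceil-2^jy_J,20\}$. This is monotone in $x$, and equals $20$ unless $y_*\in J^*$. So an active $J$ has $O(1)$ irregular tiles, and has none unless $y_*\in J^*$. The latter happens for $O(1)$ intervals of each length. Since the terminal intervals are disjoint,
\begin{equation}\label{irregular}
\sum_{(I,J)\text{ irregular},\ J\subseteq I_0}|J|\lesssim|I_0|\qquad\text{for every interval }I_0.
\end{equation}

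We use Carleson's lemma in the following form. If finitely many intervals $L_i$ and numbers $\theta_i\geq0$ satisfy $\sum_{L_i\subseteq I_0}\theta_i\lesssim|I_0|$ for all intervals $I_0$, then
\begin{equation}\label{carleson}
\sum_i\theta_i\inf_{L_i}(Mg)^2\lesssim\|Mg\|_2^2\lesssim\|g\|_2^2.
\end{equation}
This follows by applying the hypothesis to the components of the level sets of $Mg$. The next lemma verifies that hypothesis in the $x$ variable.

\begin{lemma}\label{packing}
Let $\delta>0$, and attach numbers $\gamma_P\geq0$ to the active tiles. Suppose that for each active $J$ and each union $B$ of consecutive cells of $J$,
\begin{equation}\label{onescale}
\sum_{I\subseteq B}\gamma_{(I,J)}|I|\lesssim|B|\,N(B,J)^{-\delta}.
\end{equation}
Then $\sum_{P=(I,J):\,I\subseteq I_0}\gamma_P|I|\lesssim_\delta|I_0|$ for every interval $I_0$.
\end{lemma}

\begin{proof}
Put $N_J=N(B_J\cap I_0,J)$. Suppose that some cells of $J$ lie in $I_0$. Their union $B$ covers $B_J\cap I_0$ except for parts of two cells, so $N_J\sim N(B,J)$ and $N_J>1/2$. The sum is therefore bounded by a constant times
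$$\int_{I_0\cap X_0}\ \sum_{J\ni a(x),\ N_J>1/2}N_J^{-\delta}\,dx.$$
By \eqref{shrink}, $N_{J'}\lesssim(|J'|/|J|)N_J$ for $J'\subseteq J$. Hence the integrand is bounded.
\end{proof}

\subsection{The inequality}
For an irregular tile put $c_P=\int_{J^*}|f|$. For a regular tile put
$$c_P=\sup_{x,m}\Bigl|\int e^{iS(x,y)}\chi_P(y)m(y)f(y)\,dy\Bigr|.$$
Here $x\in I$, and $m$ is smooth near $\supp\chi_P$ with $|m^{(k)}|\leq|J|^{-k}$ on $\supp\chi_P$ for $k=0,1,2$. Let $c_J=(\sum_Ic_{(I,J)}^2)^{1/2}$. This is a seminorm in $f$ which depends only on $f\one_{J^*}$.

If $J$ is terminal and $x\in B_J$, then $\sum_{2^{-k}\leq|J|}|\chi_k(x,\cdot)|\lesssim\one_{J^*}$. It follows that
\begin{equation}\label{dominate}
|T_0f|\lesssim\sum_{P=(I,J)}c_P\one_I\qquad\text{everywhere on }X_0.
\end{equation}

\begin{propn}\label{besselprop}
Let $2\leq p<\infty$, let $u\geq0$ be measurable on $[0,1]$, and put $u_J=\inf_{J^*}u$. Then
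$$\sum_Ju_J|J|^{1-p}c_J^p\lesssim\int|f|^pu.$$
\end{propn}

\begin{proof}
\emph{Reduction to $p=2$ and $u=1$.} That case, applied to $f\one_{J^*}$, gives $c_J\lesssim|J|\|f\|_\infty$. Apply Marcinkiewicz interpolation to $f\mapsto(c_J/|J|)_J$, giving the index $J$ mass $|J|$. This proves the case $u=1$ for all $p$. Applying it to $f\one_{\{u>t\}}$ yields
$$\sum_{u_J>t}|J|^{1-p}c_J^p\lesssim\int_{\{u>t\}}|f|^p,$$
and we integrate in $t$.

For irregular tiles we have $|J|^{-1}c_P^2\lesssim|J|\inf_J(Mf)^2$, and \eqref{irregular} and \eqref{carleson} apply. For each regular tile choose an admissible pair $x_P,m_P$. Put
$$\varphi_P=|J|^{-1/2}e^{iS(x_P,\cdot)}\chi_Pm_P,\qquad g_{PP'}=|\langle\varphi_P,\varphi_{P'}\rangle|.$$
By duality it remains to prove that, for all $t_P\geq0$,
\begin{equation}\label{gram}
\sum_{P,P'}g_{PP'}t_Pt_{P'}\lesssim\sum_Pt_P^2.
\end{equation}

\emph{A single inner product.} Let $P=(I,J)$ and $P'=(I',J')$ have $|J'|\leq|J|$, and suppose that $y\in\supp\chi_P\cap\supp\chi_{P'}$. Let $L$ be the convex hull of $I\cup I'$, and put $\tau=N(L,J')>1/2$.

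By \eqref{support}, the interval $[y-2|J'|,y+2|J'|]$ lies in $\Omega_x$ for $x\in I\cup I'$, and hence for all $x\in L$. By \eqref{harnack} and Lemma \ref{markov}, for $x\in L$ and $k\leq2$,
\begin{equation}\label{compare}
|J'||H(x,y)|\sim\int_{J'}|H(x,z)|\,dz,\qquad|\partial_y^kH(x,y)|\lesssim|J'|^{-k}|H(x,y)|.
\end{equation}
For $x\in I$ the first relation also holds with $J$ in place of $J'$. Integrating both versions over $I$ gives
\begin{equation}\label{full}
N(I,J')\sim|J'|/|J|.
\end{equation}

Let $\Phi=S(x_P,\cdot)-S(x_{P'},\cdot)$, and let $\sigma=N(L_0,J')$, where $L_0$ is the interval between $x_P$ and $x_{P'}$. Then $1+\sigma\sim\tau$. Since $H$ has one sign on $\Omega$, \eqref{compare} shows that on the common support
$$|\Phi'|\sim\sigma|J'|^{-1},\qquad|\Phi''|\lesssim\sigma|J'|^{-2},\qquad|\Phi'''|\lesssim\sigma|J'|^{-3}.$$
Integrating by parts twice when $\sigma>1$, we obtain
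\begin{equation}\label{entry}
g_{PP'}\lesssim(|J'|/|J|)^{1/2}\tau^{-2}.
\end{equation}

\emph{Pairs with $|J|\leq2|J'|$.} Each of $J,J'$ determines the other up to $O(1)$ choices. Both $N(I,J')$ and $N(I',J')$ are comparable to $1$. So if one tile is fixed, there are $O(2^k)$ choices of the other with $\tau\leq2^k$. Schur's test handles these pairs.

\emph{Pairs with $|J|\geq4|J'|$.} Fix $P'$. For $x\in I$, \eqref{support} gives
$$\tfrac12|J|\leq y_{J'}-a(x)\leq10|J|.$$
This has two consequences. First, $x$ determines $J$ up to $O(1)$ choices, so the cells $I$ of the tiles paired with $P'$ have bounded overlap. Secondly, $I$ is disjoint from $B_{J'}$. Hence $\tau\geq n_{P'}/2$, where $n_{P'}\geq1$ is the position of $I'$ among the cells of $J'$, counted from the nearer end.

By \eqref{shrink} and \eqref{full}, we have $|L|\lesssim\tau|I'|$ and $|J'|/|J|\lesssim\tau|I|/|I'|$. Let
$$g=\Bigl(\sum_Pt_P^2|I|^{-1}\one_I\Bigr)^{1/2},$$
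the sum being over all regular tiles. Then $\|g\|_2^2=\sum t_P^2$ and $t_P|I|^{1/2}\leq\int_Ig$. So \eqref{entry} gives $g_{PP'}t_P\lesssim\tau^{-3/2}|I'|^{-1/2}\int_Ig$. Group the tiles according to $\tau\sim2^k$ and use the bounded overlap:
$$\sum_{P:\,|J|\geq4|J'|}g_{PP'}t_P\lesssim\sum_{2^k\gtrsim n_{P'}}2^{-3k/2}|I'|^{-1/2}\int_{C2^kI'}g\lesssim\Bigl(\frac{|I'|}{n_{P'}}\Bigr)^{1/2}\inf_{I'}Mg.$$

By the Cauchy--Schwarz inequality, \eqref{carleson} and Lemma \ref{packing}, inequality \eqref{gram} follows once $\gamma_P=1/n_P$ satisfies \eqref{onescale}. Write $N=N(B,J)$. There are at most $2N$ cells in $B$, and each has length $O(|B|N^{-\kappa})$ by \eqref{ainfty}. Each value of $n_P$ occurs at most twice. The left side of \eqref{onescale} is thus $O(|B|N^{-\kappa}\log(2+N))$, as required.
\end{proof}

\section{The proof of Theorem \ref{main} for $p>2$}\label{pbig}

Put $u=\K_p\mu$ and $m_J=|J|^{1-p}u_J$. If $(I,J)$ is a tile, then $N(I,J^*)\lesssim1$ by Lemma \ref{markov}. By \eqref{shrink}, each $y\in J^*$ therefore lies in an interval $J_y$ with $|J_y|\sim|J|$ and $I\times J_y$ flat. Hence
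\begin{equation}\label{mass}
\mu(I)\lesssim m_J.
\end{equation}

For $J'\subseteq J$ we have $u_J\leq u_{J'}$, and so $m_J\leq(|J'|/|J|)^{p-1}m_{J'}$. Define
$$\tilde c_J=\max_{J'\subseteq J}(|J|/|J'|)^{1/2}c_{J'},$$
all intervals being active or terminal. Since $p>2$, Proposition \ref{besselprop} gives
\begin{equation}\label{envelope}
\sum_Jm_J\tilde c_J^{\,p}\leq\sum_{J'}m_{J'}c_{J'}^p\sum_{J\supseteq J'}(|J'|/|J|)^{p/2-1}\lesssim\int|f|^pu.
\end{equation}

Let $E_J=\sum_Ic_{(I,J)}\one_I$. This function vanishes off $B_J$ and is at most $\tilde c_J$. By \eqref{mass}, $\int E_J^2\,d\mu\lesssim m_Jc_J^2$. Put $E=(\sum_JE_J^2\tilde c_J^{\,p-2})^{1/2}$.

We now split the sum \eqref{dominate} as in Hedberg's argument \cite{He}. Fix $x\in X_0$. Along the chain of intervals containing $a(x)$, the number $\tilde c_J$ grows by a factor of at least $\sqrt2$ from child to parent. So for any $s>0$, the Cauchy--Schwarz inequality gives
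$$\sum_JE_J(x)\leq\sum_{\substack{J\ni a(x)\\ \tilde c_J\leq s}}\tilde c_J+E(x)\Bigl(\sum_{\substack{J\ni a(x)\\ \tilde c_J>s}}\tilde c_J^{\,2-p}\Bigr)^{1/2}\lesssim s+s^{1-p/2}E(x).$$
Optimising in $s$ shows that $|T_0f|^p\lesssim E^2$. Therefore
$$\int_{X_0}|T_0f|^p\,d\mu\lesssim\sum_Jm_Jc_J^2\tilde c_J^{\,p-2}\leq\sum_Jm_J\tilde c_J^{\,p},$$
and \eqref{envelope} proves \eqref{mainp}.\qed

\section{The proof of Theorem \ref{main} for $p=2$}\label{ptwo}

\subsection{Sums of bumps in $L^2(w)$}
We may assume that $\|w\|_{A,[0,1]}<\infty$, since otherwise $\K^Aw\equiv\infty$. Write $\omega(L)=|L|\|w\|_{A,L}$. By convexity, $\omega$ increases under inclusion and $\int_Lw\lesssim\omega(L)$.

Let $R$ range over a dyadic grid, and let $h_R$ be the $L^2$-normalised Haar functions. We quote the two embedding theorems of \cite[Section 2]{NRTV}, combined with the lower bound for the Orlicz norm in \cite[Section 1]{NRTV}, in dual form. If $\int^\infty dt/A(t)<\infty$, then
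\begin{align}
\int\Bigl|\sum_Rt_Rh_R\Bigr|^2w&\lesssim\sum_R|t_R|^2\|w\|_{A,R},\label{nrtv1}\\
\int\Bigl|\sum_Rt_R\gamma_R^{1/2}\one_R\Bigr|^2w&\lesssim\sum_R|t_R|^2\omega(R).\label{nrtv2}
\end{align}
In \eqref{nrtv2}, the numbers $\gamma_R\geq0$ are assumed to satisfy $\sum_{R\subseteq R_0}\gamma_R|R|\lesssim|R_0|$ for all $R_0$ in the grid.

\begin{lemma}\label{bumps}
Let $(L_i)$ be a finite family of intervals, and suppose that those with length in any one dyadic range have bounded overlap. Let $t_i\geq0$. Then
$$\int\Bigl|\sum_i\varphi_i\Bigr|^2w\lesssim\sum_it_i^2\,\omega(13L_i)$$
in each of the following cases.
\begin{itemize}
\item[(a)] Each $\varphi_i$ vanishes off $L_i$, has integral zero, and has Lipschitz constant $O(t_i/|L_i|)$ on $\R$.
\item[(b)] $\varphi_i=t_i\gamma_i\one_{L_i}$, where $0\leq\gamma_i\leq1$ and $\sum_{L_i\subseteq I_0}\gamma_i|L_i|\lesssim|I_0|$ for all intervals $I_0$.
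\end{itemize}
\end{lemma}

\begin{proof}
Using three shifted dyadic grids, we may assume that each $L_i$ lies in an interval $R_i$ of one fixed grid, with $|R_i|\leq6|L_i|$. Then $R_i\subseteq13L_i$, and each $R$ occurs $O(1)$ times. Case (b) now follows from \eqref{nrtv2}.

In case (a), $\langle\varphi_i,h_R\rangle$ vanishes unless $R\subseteq R_i$, and is then $O(t_i|R|^{3/2}/|R_i|)$. By the Cauchy--Schwarz inequality and \eqref{nrtv1},
$$\int\Bigl|\sum_i\varphi_i\Bigr|^2w\lesssim\sum_it_i^2\sum_{R\subseteq R_i}\frac{|R|}{|R_i|}\,\omega(R).$$
Convexity gives $\omega(R)\leq s|R|+s\int_RA(w/s)$ for all $s>0$. Letting $s$ decrease to $\|w\|_{A,R_i}$, we see that the sum of $\omega(R)$ over any one generation in $R_i$ is at most $2\omega(R_i)$. Summing over the generations completes the proof.
\end{proof}

Put $u=\K^Aw$. Let $L$ be a cell of $J$, or a union of two adjacent cells. Then $N(13L\cap[0,1],J^*)\lesssim1$, and the argument for \eqref{mass} gives
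\begin{equation}\label{massA}
\omega(13L)\lesssim u_J/|J|.
\end{equation}

These intervals $L$ satisfy the overlap hypothesis of Lemma \ref{bumps}. Indeed, suppose that $L$ and $L'$ meet and have comparable lengths. The corresponding dyadic intervals are nested, say $J'\subseteq J$. Then
$$1\sim N(L',J')\lesssim(|J'|/|J|)N(L\cup L',J)\lesssim|J'|/|J|,$$
so only $O(1)$ scales can occur at a given point.

For terminal $J$ we similarly have $\int_{B_J}w\lesssim u_J/|J|$. The terminal sets $B_J$ are disjoint. By Proposition \ref{besselprop}, the part of $T_0f$ coming from inactive intervals therefore satisfies \eqref{mainA}.

\subsection{Cancellation in $x$}
Let $\Theta$ be a Lipschitz function on $X_0$ with $\Theta'(x)=(\partial_xS)(x,a(x))$ almost everywhere. Put
$$\Xi(x,y)=\int_{a(x)}^yH(x,z)\,dz,$$
so that $\partial_x(S-\Theta)=\Xi$ for almost every $x$. Fix an active $J$ of length $2^{-j}$. For $x\in B_J$ write
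$$[m](x)=\int e^{i(S(x,y)-\Theta(x))}\chi_j(x,y)m(y)f(y)\,dy,$$
and let $F_J=[1]\one_{B_J}$. It remains to estimate $\sum_{J\text{ active}}F_J$ in $L^2(w)$. We shall express $F_J$ in terms of the two kinds of function in Lemma \ref{bumps}.

List the cells of $J$ from left to right as $I_1,\dots,I_q$, with coefficients $c_1,\dots,c_q$. Put $t_k=c_{k-1}+c_k+c_{k+1}$, where $c_0=c_{q+1}=0$. For $1\leq k<q$ let $L_k=I_k\cup I_{k+1}$, let $x_k$ be the common endpoint of these two cells, and set
$$\epsilon_k=\frac{\osc_{L_k}a}{|J|}+|L_k|^2|J|\sup_{L_k\times J^*}\bigl(|\partial_xH|+|J||\partial_x\partial_yH|\bigr).$$
Call $k$ \emph{good} if $\chi_j(x,\cdot)$ is independent of $x\in L_k$ and $\epsilon_k\leq\epsilon_*$. Here $\epsilon_*<1$ is a small constant. The indices $0$ and $q$ are not good.

Let $k$ be good. Since $h(L_k,J^*)\sim(|L_k||J|)^{-1}$, for $x,x'\in L_k$, $y\in J^*$ and $r=0,1,2$ we have
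\begin{equation}\label{xi}
|J|^r|\partial_y^r\Xi(x,y)|\lesssim\frac1{|L_k|},\qquad|J|^r\bigl|\partial_y^r\bigl(\Xi(x,y)-\Xi(x',y)\bigr)\bigr|\lesssim\frac{\epsilon_k}{|L_k|}.
\end{equation}
On the support of $\chi_j(x,\cdot)$ we have $y-a(x)\geq3|J|$, and $H(x,\cdot)$ has one sign on $(a(x),y)$. So $|\Xi(x,y)|\gtrsim\int_J|H(x,z)|\,dz$ there, by Lemma \ref{markov}. The last integral is at least $1/|L_k|$ for some $x\in L_k$. If $\epsilon_*$ is small enough, \eqref{xi} then shows that $|\Xi(x,y)|\sim1/|L_k|$ on this support for every $x\in L_k$.

We may therefore define, on $L_k$,
$$V(x)=\Bigl[\frac1{i\Xi(x,\cdot)}\Bigr](x),\qquad V_k(x)=\Bigl[\frac1{i\Xi(x_k,\cdot)}\Bigr](x).$$
The formula for $V$ does not involve $k$. The functions $F_J$ and $V_k$ are Lipschitz on $L_k$. Their derivatives are $[i\Xi(x,\cdot)](x)$ and $[\Xi(x,\cdot)/\Xi(x_k,\cdot)](x)$ almost everywhere. By \eqref{xi} and the definition of $c_P$,
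\begin{gather*}
|F_J|+|L_k||F_J'|+|L_k|^{-1}|V|\lesssim t_k,\\
|V_k'-F_J|+|L_k|^{-1}|V-V_k|\lesssim\epsilon_kt_k.
\end{gather*}

Let $\zeta_k$ be the tent function on $L_k$ with peak $\zeta_k(x_k)=1$. Let $v_k$ and $v_{k+1}$ be the means of $V$ over $I_k$ and $I_{k+1}$. Replace $F_J$ by $V_k'$, integrate by parts, and then replace $V_k$ by $V$. This gives
$$\int F_J\zeta_k=v_{k+1}-v_k+e_k,\qquad|e_k|\lesssim\epsilon_kt_k|L_k|.$$
Let $\theta_k$ be the symmetric tent function on $I_k$ with integral $1$. Then
$$\varphi_k=F_J\zeta_k-v_{k+1}\theta_{k+1}+(v_k-e_k)\theta_k$$
satisfies the hypotheses of Lemma \ref{bumps}(a) on $L_k$.

If $k-1$ and $k$ are both good, then $\varphi_{k-1}+\varphi_k=F_J-e_k\theta_k$ on $I_k$. Put $\gamma_k=\epsilon_k$ in that case, and $\gamma_k=1$ otherwise. Since $|F_J|\leq c_k$ on every cell $I_k$, and $|\varphi_k|\lesssim t_k$, we obtain
\begin{equation}\label{atoms}
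\Bigl|F_J-\sum_{k\text{ good}}\varphi_k\Bigr|\lesssim\sum_{k=1}^q(t_{k-1}+t_k)\gamma_k\one_{I_k},
\end{equation}
where $t_0=0$.

We claim that the numbers $\gamma_k$ satisfy \eqref{onescale}. Let $B$ be a union of consecutive cells. We may assume that $N=N(B,J)$ is large. Among the indices $k$ with $L_k\subseteq B$, discard those for which
\begin{itemize}
\item $\chi_j(x,\cdot)$ varies on $L_k$ (there are $O(1)$ of these);
\item $\osc_{L_k}a>N^{-1/3}|J|$ (at most $2N^{1/3}$, since $a$ is monotone with values in $J$);
\item $|L_k|>N^{-2/3}|B|$ (at most $2N^{2/3}$).
\end{itemize}
By Lemma \ref{markov}, $|\partial_xH|+|J||\partial_x\partial_yH|\lesssim N|B|^{-2}|J|^{-1}$ on $B\times J^*$. So each remaining index has $\epsilon_k\lesssim N^{-1/3}$ and is good. Thus $\gamma_k\lesssim N^{-1/3}$ on all but $O(N^{2/3})$ cells of $B$. By \eqref{ainfty}, the exceptional cells have total length $O(N^{-\kappa/3}|B|)$. This proves the claim.

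Now sum \eqref{atoms} over $J$. By Lemma \ref{packing}, we may apply Lemma \ref{bumps}(b) to the right side, and we apply Lemma \ref{bumps}(a) to the functions $\varphi_k$. Since $\sum_kt_k^2\lesssim c_J^2$, \eqref{massA} and Proposition \ref{besselprop} give
$$\int\Bigl|\sum_{J\text{ active}}F_J\Bigr|^2w\lesssim\sum_Ju_J|J|^{-1}c_J^2\lesssim\int|f|^2u.$$
This proves \eqref{mainA}.

To deduce \eqref{main2}, take $A(t)=t\log^2(e+t)$. We recall why $\omega(I)\lesssim\int_IM^2w$ for this choice. Stein's reverse weak type inequality \cite{S0} states that $\int_{I\cap\{v>t\}}v\leq2t|I\cap\{Mv>t\}|$ whenever $t$ exceeds the mean of $v$ on $I$. Normalise so that $\int_IM^2w=|I|$. Integrating over $t>1$, with $v=w$ and then with $v=Mw$, gives
$$\int_Iw\log_+^2w\lesssim\int_IMw\log_+Mw\lesssim\int_IM^2w=|I|.$$
Hence $\K^Aw\lesssim\K_2M^2w$.\qed

\section{The proofs of Corollary \ref{conv} and Proposition \ref{optimal}}\label{consequences}

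\begin{proof}[Proof of Corollary \ref{conv}]
Take a square grid so fine that $x-y\in U$ throughout every closed square meeting the support of $\psi(x-y)$. There are boundedly many such squares in each row and column, and finitely many up to diagonal translation. So it suffices to treat one of them. We remove $\psi$ by writing $\psi(x-y)=\frac1{2\pi}\int\widehat\psi(\xi)e^{i\xi x}e^{-i\xi y}d\xi$ and using Minkowski's inequality. Then \eqref{hyp} holds with $\Pi=-\lambda$ and $G=\phi''(x-y)$. It remains to show that $\K_p\mu\lesssim\M^{(p)}_{\ell,\lambda}\mu$ for $p\geq2$.

Let $I\times J$ be flat, with $y\in J$ and $|J|>0$. Put
$$R=\max\Bigl\{\lambda^{-1/\ell},\ \sup_{x\in I,\,y'\in J}|x-y'|\Bigr\}<1,\qquad r=\lambda^{-1}R^{1-\ell}.$$
Then $|I|,|J|\leq2R$, and $(z,r)\in\Gamma_{\ell,\lambda}(y)$ for all $z\in I$. Moreover $\lambda|I||J|R^{\ell-2}\lesssim1$. This is immediate if $R=\lambda^{-1/\ell}$, and otherwise it follows from flatness and $|\phi''(t)|\sim|t|^{\ell-2}$. Hence $I$ is covered by $O(R/|J|)$ intervals $[z-r,z+r]$ with $z\in I$. So
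$$|J|^{p-1}\mu(I)\lesssim(|J|/R)^{p-2}\M^{(p)}_{\ell,\lambda}\mu(y)\lesssim\M^{(p)}_{\ell,\lambda}\mu(y).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Let $I\times J$ be flat and fix $(x_0,y_0)$ in it. On this rectangle,
$$|S(x,y)-S(x_0,y)-S(x,y_0)+S(x_0,y_0)|\leq1.$$
So $f_{I,J}=e^{-iS(x_0,\cdot)}\one_J$ satisfies $|Tf_{I,J}|\geq|J|\cos1\geq|J|/2$ on $I$. Testing on this function gives $|J|^{p-1}\mu(I)\leq2^p|J|^{-1}\int_Ju$, which is (i).

In (ii), the upper bound for $\|T\|$ follows from \eqref{main2}, duality, and the boundedness of $M$ on $L^{(q/2)'}$. For the converse, let $g\geq0$. Take finitely many flat rectangles $I_k\times J_k$ and disjoint sets $E_k\subseteq J_k$, and put $f_k=(|J_k|^{-1}\int_{E_k}g)^{1/2}f_{I_k,J_k}$. For $v\geq0$ we have $\int v\sum|f_k|^2\leq\int g\,Mv$, and so $\|\sum|f_k|^2\|_{r/2}\lesssim\|g\|_{r/2}$. By the Marcinkiewicz--Zygmund theorem, $T$ extends to $\ell^2$-valued functions with comparable norm. Hence
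$$\sum_k|J_k|\int_{I_k}w\int_{E_k}g\leq4\int\sum_k|Tf_k|^2w\lesssim\|T\|_{L^r\to L^q}^2\|w\|_{(q/2)'}\|g\|_{r/2}.$$
The supremum of the left side over all such choices is $\int g\,\K_2w$.
\end{proof}

\section{The proof of Theorem \ref{sharp}}\label{examples}

\subsection{One factor of $M$ is not enough when $p=2$}
Put $\alpha=1/(\ell-1)$. Given a large integer $n$, define for $0\leq k\leq n$
$$\sigma_k=\alpha k+\log_2\frac{n+2\ell-k}{n+2\ell},\qquad\nu_k=2^{\lfloor\sigma_k\rfloor}.$$
The increments of $\sigma_k$ lie in $(0,1)$, so $\nu_0=1$ and $\nu_{k+1}/\nu_k\in\{1,2\}$. Also
$$2^{\alpha k}/\nu_k\sim n/(n-k+1).$$

Start from $[0,1)$, and at step $k+1$ keep $\nu_{k+1}/\nu_k$ dyadic children of each surviving interval. Let $w$ be the uniform probability density on the set left after $n$ steps. Each of the $\nu_k$ surviving intervals of length $2^{-k}$ has mass $1/\nu_k$. Therefore
\begin{equation}\label{energy}
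\iint\frac{w(x)w(x')}{|x-x'|^\alpha}\,dx\,dx'\gtrsim\sum_{k=0}^n\frac{2^{\alpha k}}{\nu_k}\sim n\log n.
\end{equation}

On the other hand,
\begin{equation}\label{frostman}
\int_IMw\lesssim n|I|^\alpha\qquad\text{whenever }|I|\leq2.
\end{equation}
To see this, let $|I|\sim2^{-k}$ with $0\leq k\leq n$. Averages of $w$ over intervals longer than $2^{-k}$ are $O(2^k/\nu_k)$. Each dyadic range of lengths between $2^{-n}$ and $2^{-k}$ contributes $O(1/\nu_k)$ to the integral. Shorter averages are dominated by those at length comparable to $2^{-n}$. The total is $O((n-k+1)/\nu_k)=O(n2^{-\alpha k})$. If $|I|<2^{-n}$, we use $Mw\leq2^n/\nu_n$ instead.

Suppose that \eqref{false} holds. After a modulation we may assume that $\phi(0)=\phi'(0)=0$. Then $\lambda\phi(\lambda^{-1/\ell}t)\to ct^\ell$ locally uniformly as $\lambda\to\infty$, with $c\neq0$. By \eqref{frostman}, the weight $w_\lambda=w(\lambda^{1/\ell}\cdot)$ satisfies $\|\M_{\ell,\lambda}Mw_\lambda\|_\infty\lesssim n\lambda^{-2/\ell}$. Apply \eqref{false} to $w_\lambda$ and $f(-\lambda^{1/\ell}\cdot)$, where $f\in L^2$ has compact support, and let $\lambda\to\infty$. We obtain
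$$\int\Bigl|\int e^{ic(x+y)^\ell}f(y)\,dy\Bigr|^2w(x)\,dx\lesssim n\|f\|_2^2.$$
Since $\int w=1$, duality gives
\begin{equation}\label{dual}
\int_0^\infty\Bigl|\int e^{ic(x+y)^\ell}w(x)\,dx\Bigr|^2dy\lesssim n.
\end{equation}

For distinct $x,x'\in[0,1]$ put $s=|x-x'|$ and
$$\Lambda(x,x')=\int_0^\infty\cos\bigl(c(x+y)^\ell-c(x'+y)^\ell\bigr)\,dy.$$
Apply van der Corput's lemma with the derivative of order $\ell-1\geq2$. It shows that all truncations of this integral are $O(s^{-\alpha})$.

Now substitute $y=s^{-\alpha}t$. The phase becomes $\pm c\ell$ times the mean of $(t+s^\alpha z)^{\ell-1}$ over $z$ between $x$ and $x'$. Its derivative is monotone and has modulus $\gtrsim t^{\ell-2}$. So the integral in $t$ converges, uniformly in $x,x'$. As $s\to0$ it follows that, uniformly,
$$s^\alpha\Lambda(x,x')\longrightarrow\int_0^\infty\cos(c\ell t^{\ell-1})\,dt=|c\ell|^{-\alpha}\Gamma(1+\alpha)\cos\frac{\pi\alpha}2>0.$$
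Hence $\Lambda\geq c_1s^{-\alpha}-C_1$ for some constants $c_1,C_1>0$. By dominated convergence, the left side of \eqref{dual} equals $\iint\Lambda(x,x')w(x)w(x')\,dx\,dx'$. For large $n$ this contradicts \eqref{energy}.

\subsection{No power of $M$ is enough when $1<p<2$}
Let $n\in\mathbb N$, let $L\in2\pi\mathbb N$ be large depending on $n$, and take $\lambda=nL+1$. After rescaling $x$, the phase is $xy$ on $[0,\lambda]\times[0,1]$. Flatness now means $|I||J|\leq1$, so $\K_pv\leq\sup_I|I|^{1-p}\int_Iv$. Put
$$w=\sum_{j=1}^n\one_{[jL,jL+1]},\qquad f(y)=\sum_{j=1}^ne^{-ijLy}.$$
The standard estimate for the Dirichlet kernel gives $\|f\|_p^p\sim n^{p-1}$. On the support of $w$ we have $|Tf|\geq\cos1-O(n/L)$. So $\int|Tf|^pw\gtrsim n$.

Fix $\theta$ with $2-p<\theta<1$. Since $(1+|x|)^{-\theta}$ is an $A_1$ weight,
$$M^kw(x)\lesssim\sum_{j=1}^n(1+|x-jL|)^{-\theta}.$$
For any interval $I$, each term contributes $O(1)$ to $|I|^{1-p}\int_IM^kw$. It contributes only $O(L^{2-p-\theta})$ unless $I\subseteq(jL-L/2,jL+L/2)$, and that inclusion holds for at most one $j$. So $\|\K_pM^kw\|_\infty\lesssim1$ when $L$ is large. The proposed inequality would then give $n\lesssim n^{p-1}$ for all $n$, which is false.\qed

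\end{document}
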